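\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}

\title[Families through the Fermat point]
{Rigidity and Shimura families at the Fermat point, and products of Kodaira--Spencer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the families of smooth hypersurfaces over a product of quasi-projective manifolds whose image in the moduli space has the Fermat point in its closure. In every degree $d\geq 3$ and every dimension they are Sebastiani--Thom sums. No assumption is made on the degenerate fibres.

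For hypersurfaces of dimension at least three, a positive dimensional subvariety of Shimura type can pass through the Fermat point only if $d\leq 5$. For $d=5$ it consists of sums of quintics in at most two variables.

Finally, we prove the conjecture of Viehweg and Zuo on products of Kodaira--Spencer classes, for arbitrary fibres with semi-ample canonical sheaf, when all factors of the base but one are curves.
\end{abstract}
\maketitle

\section*{Introduction}

Fix $d\geq 3$ and $n\geq 2$. We write $\sM_{d,n}$ for the stack of smooth complex hypersurfaces of degree $d$ in $\BP^n$, up to projective equivalence, and $M_{d,n}$ for its coarse moduli scheme. The \emph{Fermat point} is the point of $M_{d,n}$ given by $x_0^d+\cdots+x_n^d$.

Viehweg and Zuo \cite{VZ} studied the sub-stacks $\sM^{(\nu)}_{d,n}$ of iterated cyclic coverings, whose equations are
$$
G(x_0,\ldots,x_{n-\nu})+x_{n-\nu+1}^d+\cdots+x_n^d .
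$$
They used them to construct non-rigid families, that is, generically finite morphisms from products to $\sM_{d,n}$, and to construct quintic threefolds with complex multiplication. All of their families are \emph{Sebastiani--Thom sums}: the equation is a sum of forms in disjoint sets of variables. All of them have the Fermat point in the closure of their image. We show that, among families with this last property, there are no other kinds of examples.

\begin{theorem}[Section \ref{products}]\label{thmA}
Let $S=S_1\times\cdots\times S_\ell$ be a product of connected quasi-projective manifolds, and let $(f:\sX\to S)\in\sM_{d,n}(S)$. Assume that the closure of the image of $S$ in $M_{d,n}$ contains the Fermat point. Then, after replacing each $S_i$ by a finite \'etale covering, there are vector bundles $\sE_i$ on $S_i$, possibly of rank zero, and fibrewise non-singular forms $F_i\in H^0(S_i,S^d\sE_i)$ with
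$$
\sX\simeq\{F_1+\cdots+F_\ell=0\}\subset\BP(p_1^*\sE_1\oplus\cdots\oplus p_\ell^*\sE_\ell).
$$
\end{theorem}

Conversely, any such sum is smooth over $S$. As in \cite{VZ}, a family with generically finite moduli map over a base $S$ of positive dimension is called rigid if it does not extend to such a family over $S\times T$ with $\dim T>0$.

\begin{corollary}\label{corA}
Consider families with generically finite moduli map, whose image has the Fermat point in its closure.
\begin{enumerate}
\item[(a)] If the base is a product of $\ell$ factors of positive dimension, then $\ell\leq[\frac{n+1}{2}]$.
\item[(b)] If the general fibre is not a Sebastiani--Thom sum, the family is rigid.
\item[(c)] Let $d\geq 4$ and $1\leq\nu\leq n-1$. The largest dimension of a manifold $T$ for which a universal family over $S$ for $\sM^{(\nu)}_{d,n}$ extends to $S\times T$, with generically finite moduli map, is $\binom{d+\nu-1}{d}-\nu^2$.
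\end{enumerate}
\end{corollary}

The bound in (a) is attained for $d\geq4$, by sums of binary forms. For $d\geq n+1$ the general bound of \cite{VZ1} is $\ell\leq n-1$. Part (c) for $\nu=1$ is the rigidity theorem \cite[0.2]{VZ}, and for $\nu=2$ it says that the deformation in \cite[0.3]{VZ} has the largest possible dimension.

For Hodge generic families of hypersurfaces, rigidity and finiteness were proved by Engel, Lin and Tayou \cite{ELT} and by Chen, Hu, Sun and Zuo \cite{CHSZ}, building on Peters \cite{Pe}. Sun, Yu and Zuo \cite{SYZ} deduce the rigidity of Calabi--Yau families from conditions on a singular fibre, and they ask whether the tensor decomposition of the cohomology of a non-rigid family has a geometric origin. Theorem \ref{thmA} needs no condition on the monodromy or on singular fibres, and it decomposes the equation itself.

We turn to complex multiplication. Let $Z\subset M_{d,n}$ be closed and irreducible, and let $\fg$ be the Lie algebra of the generic Mumford--Tate group of the primitive cohomology over $Z$. We say that $Z$ is \emph{of Shimura type} if
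$$
\fg_\C=\fg^{-1,1}\oplus\fg^{0,0}\oplus\fg^{1,-1}\quad\mbox{and}\quad\dim Z=\dim\fg^{-1,1}.
$$
The CM-points are dense in such a subvariety, and conjecturally in no other one (see \cite{Kl}). In \cite[0.4]{VZ} one finds a four dimensional example in $M_{5,4}$, together with the remark that the construction does not carry over to Calabi--Yau hypersurfaces with $n\geq5$. The next theorem shows that no other family through the Fermat point can replace it.

\begin{theorem}[Section \ref{shimura}]\label{thmB}
Let $n\geq4$, and let $Z\subset M_{d,n}$ be a subvariety of Shimura type of positive dimension, containing the Fermat point.
\begin{enumerate}
\item[(a)] One has $d\leq5$.
\item[(b)] If $d=5$, every point of $Z$ is given by a sum of quintics in disjoint sets of at most two variables. In particular, for $n=4$ the subvariety $Z$ lies in the fourfold of Viehweg and Zuo.
\end{enumerate}
\end{theorem}

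The closest analogue is Moonen's classification \cite{Mo} of the complete families of cyclic coverings of $\BP^1$ which are of Shimura type. In Theorem \ref{thmB} the fibres over $Z$ are not assumed to have automorphisms. Geodesic subvarieties for the Weil--Petersson metric, among them the non-rigid quintics, are studied in \cite{HSYZ}.

For arbitrary polarized families over $S_1\times\cdots\times S_\ell$, Viehweg and Zuo conjectured that the products of Kodaira--Spencer classes
\begin{equation}\label{cup}
\bigoplus_{i_1<\cdots<i_k}T_{s_{i_1}}S_{i_1}\otimes\cdots\otimes T_{s_{i_k}}S_{i_k}\longrightarrow H^k(X_s,\wedge^kT_{X_s})
\end{equation}
define an injection at a general point $s$ \cite[3.2]{VZ}. They proved this for Calabi--Yau manifolds and for hypersurfaces of degree $d\geq n+1$, using a variation of Hodge structures on the whole product whose first Hodge bundle has rank one. The following result does not need such a variation.

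\begin{theorem}[Section \ref{kodaira}]\label{thmC}
Let $f:\sX\to S_1\times\cdots\times S_\ell$ be a smooth projective family of maximal variation over a product of connected quasi-projective manifolds, with $\dim S_1\geq\cdots\geq\dim S_\ell\geq1$. Assume that the fibres are connected and have semi-ample canonical sheaf. Then, for general $s$ and general $b_j\in T_{s_j}S_j$, the map \eqref{cup} is injective on
$$
\bigoplus_{i_1<\cdots<i_k}T_{s_{i_1}}S_{i_1}\otimes b_{i_2}\otimes\cdots\otimes b_{i_k}.
$$
Hence the conjecture holds if $S_2,\ldots,S_\ell$ are curves, and in all cases
$$
h^k(X_s,\wedge^kT_{X_s})\geq\sum_{i_1<\cdots<i_k}\dim S_{i_1}\qquad(1\leq k\leq\ell).
$$
\end{theorem}

These theorems fall short of the full problems. We do not know how to remove the Fermat point from Theorems \ref{thmA} and \ref{thmB}, and we prove no finiteness statement for CM-points. We also do not settle the conjecture when two of the factors have dimension larger than one.

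The first two proofs rest on the Taylor expansion of the period map at the Fermat point. Such expansions were used by Movasati \cite{Mov} to study Hodge loci, and second order terms were used in \cite{CFG} to study Shimura subvarieties of the Jacobian locus. The main step for Theorem \ref{thmA} is Lemma \ref{commute}. It is an analogue, for the Jacobian ring with its Hodge metric, of the equality case in Bombieri's inequality for products of polynomials \cite{Re}. Theorem \ref{thmC} combines the cyclic coverings of \cite{VZ1} with a Schwarz lemma in the manner of \cite{VZ2} and \cite{TY}, and with the maximum principle.

\section{Moduli of forms and the Jacobian ring}\label{jacobian}

Put $N=n+1$. For a non-singular form $F$ of degree $d$ in $N$ variables let $R(F)=\bigoplus R_k(F)$ be the Jacobian ring, and let $U_F=\{F=1\}\subset\C^N$. The scalar action of $\mu_d$ decomposes the cohomology of $U_F$ as
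$$
V_F=H^n(U_F,\C)=\bigoplus_{j\in\Z/d}V_j .
$$
Here $V_0$ is, up to a Tate twist, the primitive cohomology of $\{F=0\}\subset\BP^n$. The other $V_j$ are the eigenspaces in the cohomology of the cyclic covering of $\BP^n$ branched along this hypersurface. In families each $V_j$ is a polarized complex variation of Hodge structures.

For a homogeneous polynomial $P$ define $\omega_F(P)\in V_F$ by its periods
$$
\omega_F(P)(c)=\int_{\R_+\cdot c}Pe^{-F}\,dx_0\cdots dx_n,\qquad c\in H_n(U_F,\Z).
$$
Up to the factor $\Gamma(\frac{\deg P+N}{d})$ this is the usual residue class. By \cite{Gr1} and \cite{St2}, the classes with $\deg P=k$ form a step of the Hodge filtration of $V_{k+N}$, and its quotient by the preceding step, given by $\deg P=k-d$, is $R_k(F)$.

A linear automorphism of $F$ acts on these quotients by its action on $R_k(F)$, twisted by the determinant. Taking $k=0,1$ one sees that it acts faithfully on $V_F$. So forms with a level $3$ structure on $H^n(U_F,\Z)$ have a fine moduli space $\sF_N$. It is a smooth separated algebraic space, finite and \'etale over $\sM_{d,n}$, with tangent space $R_d(F)$. We use $\sF_N$ for all $N\geq0$; for $N\leq1$ it is a finite set.

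From now on let $F_0=\sum x_i^d$, $\omega=\omega_{F_0}$, $V=V_{F_0}$ and
$$
R=R(F_0)=\bigotimes_{i=0}^n\C[x_i]/(x_i^{d-1}).
$$
We identify $R$ with the span of the monomials $x^\gamma$ with $0\leq\gamma_i\leq d-2$. For a small ball $B\subset R_d$, the forms $F_0-u$, $u\in B$, give a chart of $\sF_N$. In the flat trivialization over $B$ one has
\begin{equation}\label{taylor}
\omega_{F_0-u}(P)=\sum_{r\geq0}\frac{1}{r!}\,\omega(u^rP).
\end{equation}
If $P$ does not involve $x_i$, integration by parts gives
\begin{equation}\label{reduce}
\omega(x_i^{d-1}P)=0,\qquad\omega(x_i^cP)=\frac{c-d+1}{d}\,\omega(x_i^{c-d}P)\quad\mbox{for }c\geq d.
\end{equation}

We identify $R$ with $V$ by $x^\gamma\mapsto\omega(x^\gamma)$. These vectors belong to distinct characters of $\mu_d^N$. Hence they are orthogonal, and the Hodge decomposition of each $V_j$ is its decomposition by degree. The space $V_0$ is spanned by the $x^\gamma$ with $|\gamma|+N\equiv0\bmod d$. An element of $R$ will also be regarded as a multiplication operator on $R$.

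The metric in the next lemma is well known from \cite{CV}; for the periods see \cite[\S7]{De1}.

\begin{lemma}\label{metric}
For $a\in R_d$, the adjoint $a^*$ for the Hodge metric coincides with the adjoint for the product metric in which the monomials are orthogonal and
\begin{equation}\label{norm}
\|x^\gamma\|^2=\prod_i\frac{\Gamma(q_i)}{\Gamma(1-q_i)},\qquad q_i=\frac{\gamma_i+1}{d}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\gamma'_i=d-2-\gamma_i$ and $\zeta=e^{2\pi\sqrt{-1}/d}$. The complex conjugate of $\omega(x^\gamma)$ is a multiple of $\omega(x^{\gamma'})$. The integral of $x^\gamma e^{-F_0}$ over the cone $(\R_+-\zeta\R_+)^N$ is $\prod_i d^{-1}(1-\zeta^{\gamma_i+1})\Gamma(q_i)$, so the multiple is the right hand side of \eqref{norm}. Thus the squared Hodge norm of $x^\gamma$ is \eqref{norm} times
$$
\epsilon_\gamma=|Q(\omega(x^\gamma),\omega(x^{\gamma'}))|,
$$
where $Q$ is the polarization.

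Let $|\alpha|=d$ and $x^{\gamma+\alpha}\neq0$ in $R$. For reasons of type, $\omega_{F_0-u}(x^\gamma)$ and $\omega_{F_0-u}(x^{\gamma'-\alpha})$ are $Q$-orthogonal for all $u$. Differentiating in the direction $x^\alpha$ gives $\epsilon_{\gamma+\alpha}=\epsilon_\gamma$. So these factors do not affect the adjoint of $x^\alpha$.
\end{proof}

Let $D$ be the product of the period domains of the complex Hodge structures $V_j$, let $\Pi:B\to D$ be the period map, and put $o=\Pi(0)$. A point $y\in D$ near $o$ is uniquely of the form $\exp(X_1+X_2+\cdots)\,o$, where the operator $X_r$ raises the degree by $rd$. We put $p(y)=X_1$ and write $p(u)$ for $p(\Pi(u))$. This map is holomorphic and $\mu_d^N$-equivariant.

For $a\in R_d$ write $a=\sum_ja_{i,j}x_i^j$, where the $a_{i,j}$ do not involve $x_i$. For $\mu\in\Z^N$ let $c^{\,i}_{jk}(\mu)$ be the coefficient of $\prod_{h\neq i}x_h^{\mu_h}$ in $a_{i,j}a_{i,k}$. With $c_+=\max(c,0)$ put
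$$
\kappa_{jk}(c)=(c+j+k-d+1)-(c+j-d+1)_+-(c+k-d+1)_+ .
$$
Up to a constant term and a factor, this is the four point function of the singularity $A_{d-1}$ (see \cite{Wi}).

\begin{lemma}\label{second}
One has $p(ta)=ta+t^2q(a)+O(t^3)$. If $x^\gamma$ and $x^{\gamma+\mu}$ are monomials in $R$ and $|\mu|=d$, the coefficient of $x^{\gamma+\mu}$ in $q(a)x^\gamma$ is
$$
\frac1{2d}\sum_i\phi_i(\gamma_i),\qquad\mbox{where}\quad\phi_i=\sum_{j+k=\mu_i+d}c^{\,i}_{jk}(\mu)\,\kappa_{jk}.
$$
\end{lemma}
\begin{proof}
Let $[P]$ be the operator $\omega(x^\gamma)\mapsto\omega(Px^\gamma)$, and let $[P]_r$ be its component changing the degree by $rd$. By \eqref{taylor}, the operator $g=\sum t^r[a^r]/r!$ carries $o$ to $\Pi(ta)$. Write $g=\exp(X_1+X_2+\cdots)\,g'$, where $g'$ does not raise the degree. Comparing terms of order one and two in $t$ gives
$$
X_1=t[a]_1+t^2\big(\tfrac12[a^2]_1-[a]_1[a]_0\big)+O(t^3),\qquad[a]_1=a.
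$$
An ordered pair of monomials $x^\alpha$, $x^\beta$ of $a$ therefore contributes
$$
[x^{\alpha+\beta}]_1-[x^\alpha]_1[x^\beta]_0-[x^\beta]_1[x^\alpha]_0
$$
to $2q(a)$. Each of the three terms uses the reduction \eqref{reduce} exactly once. If it is used for $x_i$, they send $x^\gamma$ to $d^{-1}\kappa_{\alpha_i\beta_i}(\gamma_i)\,x^{\gamma+\alpha+\beta}/x_i^d$ in total.
\end{proof}

In particular $p$ and $\Pi$ are embeddings, for $B$ small.

\section{Product subvarieties through the Fermat point}\label{products}

We say that $a\in R$ \emph{involves} $x_i$ if one of its monomials is divisible by $x_i$. A map to $R$ involves $x_i$ if one of its values does.

\begin{lemma}\label{commute}
If $a,b\in R_d$ satisfy $[a,b^*]=0$, then no variable is involved in both.
\end{lemma}
\begin{proof}
Assume that both involve $x$. Put $e=d-2$ and write $R=R'\otimes\C[x]/(x^{e+1})$. By Lemma \ref{metric} we may use the product metric. Write
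$$
a=\sum_{i\leq j}a_ix^i,\qquad b=b_0+\sum_{i\geq k}b_ix^i,
$$
with $j,k\geq1$ and with non-zero elements $P=a_j$ and $Q=b_k$ of $R'$. The component of $[a,b^*]=0$ which changes the degree in $x$ by $j-k$ reads
\begin{equation}\label{component}
PQ^*\otimes x^j(x^*)^k-Q^*P\otimes(x^*)^kx^j+[a_{j-k},b_0^*]\otimes x^{j-k}=0.
\end{equation}
The last term is absent for $j<k$. In that case we apply \eqref{component} to $R'\otimes x^{k-j}$ and find $Q^*P=0$. For $j\geq k$ we apply it to $R'\otimes1$ and to $R'\otimes x^{e-j+k}$, and find
$$
[a_{j-k},b_0^*]=c\,Q^*P=-c'\,PQ^*\qquad\mbox{with }c,c'>0.
$$
In both cases $Q^*P=-\lambda PQ^*$ for some $\lambda\geq0$. Since $P$ and $Q$ commute,
$$
{\rm tr}\big((Q^*P)^*Q^*P\big)=-\lambda\,{\rm tr}(P^*QPQ^*)=-\lambda\,{\rm tr}\big((PQ)^*PQ\big)\leq0.
$$
Hence $Q^*P=0$, which means that the ideals $PR'$ and $QR'$ are orthogonal. But both contain the socle of the Gorenstein ring $R'$.
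\end{proof}

By Deligne's semi-simplicity theorem \cite{De2} and by \cite[3.3]{VZ}, a polarized complex variation of Hodge structures on a product $S_1\times\cdots\times S_\ell$ of quasi-projective manifolds is an orthogonal sum of exterior tensor products. We apply this to a family of forms over such a product, near a point which is mapped to $B$. It gives a decomposition
$$
V=\bigoplus_mV_{m,1}\otimes\cdots\otimes V_{m,\ell},
$$
compatible with the $V_j$ and with the flat Hermitian forms. Let $D_i$ be the product over $m$ of the period domains of the $V_{m,i}$. The tensor product of filtrations defines an embedding
$$
\iota:D_1\times\cdots\times D_\ell\longrightarrow D,
$$
and the local period map of the family is the composite of $\iota$ with a product of maps from the $S_i$ to the $D_i$. The image of $\iota$ is closed, being an orbit of a closed subgroup of a group which acts properly on $D$.

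\begin{lemma}\label{tensor}
Assume that $o=\iota(o_1,\ldots,o_\ell)$. For $y_i$ near $o_i$ put $p_i(y_i)=p(\iota(o_1,\ldots,y_i,\ldots,o_\ell))$. Then
$$
p(\iota(y_1,\ldots,y_\ell))=\sum_ip_i(y_i)\quad\mbox{and}\quad[p_i(y_i),p_k(y_k)^*]=0\mbox{ \ for }i\neq k.
$$
\end{lemma}
\begin{proof}
The algebras $\bigoplus_m{\rm End}(V_{m,i})$ commute with each other. They are graded by the Hodge decomposition at $o$, and stable under taking adjoints. Write $y_i=\exp(X^{(i)})\,o_i$, with $X^{(i)}$ in the part of the $i$-th algebra which raises the degree. Then $\iota(y_1,\ldots,y_\ell)=\exp(\sum X^{(i)})\,o$, and both claims follow.
\end{proof}

The lemma applies to the family of all Sebastiani--Thom sums for a given partition of the variables. So if $u$ and $v$ are small and involve no common variable, then
\begin{equation}\label{sum}
p(u+v)=p(u)+p(v),\qquad[p(u),p(v)^*]=0,\qquad[p(u),v^*]=0.
\end{equation}
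The last equation is the derivative of the second. The next proposition is a converse.

\begin{proposition}\label{separate}
Let $\varphi$ and $\psi$ be holomorphic maps from reduced analytic germs to $(B,0)$, with $[p(\varphi(s)),p(\psi(t))^*]=0$ for all $s$ and $t$. Then no variable is involved in both.
\end{proposition}
\begin{proof}
Let $I$ be the set of variables involved in $\varphi$, and assume that $\psi$ involves one of them. Restrict $\psi$ to a germ of a disc on which this remains true. Let $\psi'$ be obtained from $\psi$ by setting the variables in $I$ equal to zero. Then
$$
\psi(t)-\psi'(t)=t^kb+O(t^{k+1}),
$$
where $b\in R_d$ involves a variable in $I$. By Lemma \ref{second} also
$$
p(\psi(t))-p(\psi'(t))=t^kb+O(t^{k+1}).
$$
The adjoints of both terms on the left commute with $p(\varphi(s))$, by assumption and by \eqref{sum}. Hence $[p(\varphi(s)),b^*]=0$.

Let $J$ be the set of variables involved in $b$. It meets $I$, so we may repeat the argument for $\varphi$ and $J$. On a suitable disc,
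$$
p(\varphi(s))-p(\varphi'(s))=s^ha+O(s^{h+1}),
$$
where $\varphi'$ involves no variable in $J$ and $a\in R_d$ involves one. By \eqref{sum} we get $[a,b^*]=0$, which contradicts Lemma \ref{commute}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Every finite \'etale covering of $S$ is dominated by a product of finite \'etale coverings of the $S_i$. So we may assume that $f$ is induced by a morphism $\varphi:S\to\sF_N$. The closure of its image contains a point over the Fermat point, and we take the chart $B$ there. Let $Z\subset B$ be an irreducible analytic component of this closure, containing $0$. There is a small product of balls $\Omega\subset S$ which $\varphi$ maps onto an open subset of $Z$.

The tensor decomposition over $\Omega$ gives an embedding $\iota$ as above. Its image is closed and $Z$ is irreducible, so
$$
\Pi|_Z=\iota\circ(\Pi_1,\ldots,\Pi_\ell)
$$
for holomorphic maps $\Pi_i:Z\to D_i$. On $\Omega$ the map $\Pi_i\circ\varphi$ depends only on $s_i$. Therefore the generic ranks of the $\Pi_i$ add up to $\dim Z$. So, near a general point $u\in Z$, the set $\Pi(Z)$ is the product of the local images of the $\Pi_i$. In other words, near $(u,\ldots,u)$ the map
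$$
\Psi(u_1,\ldots,u_\ell)=\iota(\Pi_1(u_1),\ldots,\Pi_\ell(u_\ell))
$$
takes values in $\Pi(B)$. Let $Z'$ be a small irreducible representative of a branch of $Z$ at $0$. Since $\Pi(B)$ is closed in a neighborhood of $o$, analytic continuation shows that $\Psi$ maps all of $(Z')^\ell$ to $\Pi(B)$.

We may thus define $\varphi_i:Z'\to B$ by $\Pi(\varphi_i(u))=\Psi(0,\ldots,u,\ldots,0)$, with $u$ in the $i$-th place. By Lemma \ref{tensor} and Proposition \ref{separate} there is a partition $I_1,\ldots,I_\ell$ of the variables, with empty parts allowed, such that $\varphi_i$ involves only variables in $I_i$. Lemma \ref{tensor} and \eqref{sum} give
$$
p(u)=\sum_ip(\varphi_i(u))=p\Big(\sum_i\varphi_i(u)\Big),\quad\mbox{hence}\quad u=\sum_i\varphi_i(u).
$$
So each $u\in Z'$ is a sum of forms in the variables $I_i$, and the $i$-th summand is locally constant along the general fibres of $\Pi_i$. Both properties extend to $Z$. Consequently, over $\Omega$ the family has an equation $F_1(s_1)+\cdots+F_\ell(s_\ell)$ in disjoint sets of variables.

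It remains to make this global. The sum of forms defines a morphism
\begin{equation}\label{summap}
\sF_{|I_1|}\times\cdots\times\sF_{|I_\ell|}\longrightarrow\sM_{d,n}.
\end{equation}
It is unramified, since $\bigoplus R_d(F_i)\subset R_d(\sum F_i)$. It is also proper. Indeed, a decomposition is given by the automorphisms which multiply one set of variables by a $d$-th root of unity, and automorphisms specialize because the moduli stack is separated.

The pullback of \eqref{summap} to $S$ is thus finite and unramified, and it has a section over $\Omega$. The irreducible component containing this section dominates the manifold $S$, hence it is \'etale over $S$. After passing to \'etale coverings of the $S_i$, we obtain morphisms $S\to\sF_{|I_i|}$. The $i$-th one depends only on $s_i$ on an open set, hence everywhere. The pullbacks of the universal forms are the required $F_i$.
\end{proof}

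\begin{proof}[Proof of Corollary \ref{corA}]
Forms in at most one variable have no moduli. This gives (a) and (b).

The dimension of $\sF_k$ is $\binom{d+k-1}{d}-k^2$, the number of monomials of degree $d$ in $k$ variables with exponents at most $d-2$. For $d\geq4$ it is strictly increasing in $k\geq1$. In (c), Theorem \ref{thmA} writes the extension to $S\times T$ as $F_1(s)+F_2(t)$. Since $\dim S=\dim\sF_{n+1-\nu}$, the form $F_1$ has at least $n+1-\nu$ variables. So $F_2$ has at most $\nu$ variables, and $\dim T\leq\dim\sF_\nu$. Since \eqref{summap} is finite, equality is attained by deforming $x_{n-\nu+1}^d+\cdots+x_n^d$.
\end{proof}

\section{Subvarieties of Shimura type}\label{shimura}

In this section $N=n+1\geq5$ and $d\geq5$. Only $V_0$ is assumed to be of Shimura type, so we need to know that it contains enough monomials. We will use without comment that any exponents for two of the variables can be completed to a monomial in $V_0$.

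\begin{lemma}\label{affine}
Let $x^\mu$ be a monomial in $R_d$, and let $\Lambda$ be the set of all $\gamma$ with $x^\gamma\in V_0$ and $0\leq\gamma_i\leq d-2-\mu_i$. Then $\Lambda\neq\emptyset$. If a function $\sum_i\phi_i(\gamma_i)$ is constant on $\Lambda$, then each $\phi_i$ is affine on $\{0,\ldots,d-2-\mu_i\}$.
\end{lemma}
\begin{proof}
Given $i$, choose $k\neq i$ with $\mu_k<d-2$. The sum of the remaining exponents can take every value from $0$ to $(N-2)(d-2)-d$, and this number is at least $d-1$. So any values of $\gamma_i$ and $\gamma_k$ can be completed to an element of $\Lambda$. Using the same completion for $(\gamma_i,\gamma_k)=(c+1,0)$ and $(c,1)$, we find $\phi_i(c+1)-\phi_i(c)=\phi_k(1)-\phi_k(0)$.
\end{proof}

In particular $R_d$ acts faithfully on $V_0$, and $p_0(u)=p(u)|_{V_0}$ is an embedding of $B$.

Let $Z$ be as in Theorem \ref{thmB}, let $Z'\subset B$ be a branch of its preimage at $0$, and let $G$ be the generic Mumford--Tate group on $Z'$. The Hodge structures over $Z'$ lie in one $G(\R)$-orbit. Near $o$ this orbit is $\exp(\fp)\,o$, where $\fp=\fg^{-1,1}$ is taken at the Fermat point. Since $\dim Z'=\dim\fp$, the embedding $p_0$ identifies $Z'$ with a neighborhood of $0$ in $\fp$. By Lemma \ref{second}, $\fp$ is then the tangent space of $Z'$. Thus
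\begin{equation}\label{linear}
p_0(Z')\subset\fp\subset R_d\subset{\rm End}(V_0).
\end{equation}

\begin{lemma}\label{square}
For $a\in\fp$, for every $i$ and for all $j,k\geq1$ one has $a_{i,j}a_{i,k}=0$ in $R$.
\end{lemma}
\begin{proof}
Apply \eqref{linear} to a curve in $Z'$ with tangent vector $a$. It shows that $q(a)$ acts on $V_0$ as multiplication by an element of $R_d$. Let $1\leq j,k\leq d-2$, and let $\mu$ satisfy
$$
|\mu|=d,\qquad\mu_i=j+k-d,\qquad0\leq\mu_h\leq d-2\mbox{ \ for }h\neq i.
$$
We have to show that $c^{\,i}_{jk}(\mu)=0$. Let $\phi_i$ be as in Lemma \ref{second}. By the definition of $\kappa_{jk}$, its second difference at $c=d-1-j$ is
$$
\phi_i(c+1)-2\phi_i(c)+\phi_i(c-1)=-2\,c^{\,i}_{jk}(\mu).
$$

Assume first that $j+k\geq d$. Then $\sum_h\phi_h(\gamma_h)$ is constant on $\Lambda$. By Lemma \ref{affine}, $\phi_i$ is affine on $\{0,\ldots,2d-2-j-k\}$, and $d-1-j$ is an interior point of this interval.

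Assume now that $j+k<d$. Then $\mu_i<0$, so $\phi_h=0$ for $h\neq i$, and the matrix coefficients in Lemma \ref{second} vanish on $V_0$. Every value $d-j-k\leq\gamma_i\leq d-2$ occurs among them, because
$$
\sum_{h\neq i}(d-2-\mu_h)\geq(N-1)(d-2)-(2d-2)\geq d-1.
$$
So $\phi_i$ vanishes at these values. By its definition it vanishes at $d-1-j-k$ and at $d-1$ as well. Again the second difference is zero.
\end{proof}

\begin{proposition}\label{pairs}
Put $m=[\frac d2]$. There are disjoint pairs of variables such that every monomial occurring in $\fp$ is $x^my^{d-m}$ or $x^{d-m}y^m$, for one of the pairs $\{x,y\}$.
\end{proposition}
\begin{proof}
Choose $a\in\fp$ containing all monomials which occur in $\fp$.

\emph{The case $d=2m+1$.} For $t\in(\Z/d)^*$ let $h_t$ act on $x^\gamma\in V_0$ by $\sum_i\langle t(\gamma_i+1)/d\rangle$, where $\langle\ \rangle$ denotes the fractional part. Up to sign and a scalar, $h_1$ is the Hodge grading. Hence it normalizes $\fg_\C$. The eigenlines of $\mu_d^N$ are defined over $\Q(\zeta)$, and the $h_t$ are the Galois conjugates of $h_1$. Since $\fg$ is defined over $\Q$, all $h_t$ normalize $\fg_\C$. They commute with $h_1$, so $[h_2,a]\in\fp\subset R_d$.

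Let $x^\alpha$ occur in $a$. The coefficient of $x^{\gamma+\alpha}$ in $[h_2,a]x^\gamma$ has to be independent of $\gamma$. By Lemma \ref{affine} the function
$$
j\longmapsto\Big[\frac{2(j+\alpha_i)}{d}\Big]-\Big[\frac{2j}{d}\Big],\qquad1\leq j\leq d-1-\alpha_i,
$$
is affine. For $0<\alpha_i<m$ its values at $j=1,m,m+1$ would be $0,1,0$. So all non-zero exponents are at least $m$, and $x^\alpha$ is of the form $x^my^{m+1}$.

By Lemma \ref{square}, $(a_{i,m}+a_{i,m+1})^2=0$. Here $a_{i,m}+a_{i,m+1}$ is a sum of powers of single variables, and products of powers of two different variables neither vanish nor cancel in its square. So $x_i$ occurs together with at most one other variable.

\emph{The case $d=2m$.} Here $m\geq3$. Let $\alpha$ be a vertex of the Newton polytope of $a$, and let $\alpha_i>0$. The monomial $\prod_{h\neq i}x_h^{2\alpha_h}$ occurs in the polynomial $a_{i,\alpha_i}^2$. By Lemma \ref{square} some $\alpha_h$ with $h\neq i$ is at least $m$. Repeating this for $h$ shows that $x^\alpha=x^my^m$ for two variables $x$ and $y$.

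Suppose that $x^my^m$ and $x^mz^m$ are two vertices. In the coefficient of $x^m$, set $y=1$ and set the variables other than $y,z$ equal to zero. After scaling we obtain a polynomial $Q(z)$ of degree $m$ with $Q(0)=1$. By Lemma \ref{square},
$$
Q^2\equiv1+cz\bmod z^{2m-1},\qquad\mbox{hence}\qquad Q\equiv\sqrt{1+cz}\bmod z^{2m-1}.
$$
Since $m+1\leq2m-2$, the coefficient of $z^{m+1}$ gives $c=0$. Then $Q=1$, a contradiction.

So the vertices belong to disjoint pairs, and $a$ is a form of degree $m$ in the products $xy$ of these pairs. For $0<j<m$ all exponents in the polynomial $a_{i,j}^2$ are then at most $d-2$. Lemma \ref{square} gives $a_{i,j}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The embedding $p_0$ is equivariant. So, by \eqref{linear}, an element of $\mu_d^N$ which acts trivially on $\fp$ fixes every point of $Z'$. This applies to the multiplication by $\zeta$ of one of the pairs in Proposition \ref{pairs}, or of one unpaired variable. Hence every $u\in Z'$ is a sum of binary forms in these pairs. The image of \eqref{summap} is closed, so (b) follows.

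Assume that $d\geq7$. Let $0\neq a\in\fp$, and let $c\neq0$ be its summand for a pair $\{x,y\}$. The adjoint $a^*$ is the complex conjugate of $a$ up to sign, hence $[[a,a^*],a]\in\fp$. By Lemma \ref{metric} this operator is a sum over the pairs. Since $c^2=0$, the pair $\{x,y\}$ contributes $2cc^*c$. So on $\C[x,y]/(x^{d-1},y^{d-1})$ the operator $cc^*c$ is multiplication by a linear combination of $x^my^{d-m}$ and $x^{d-m}y^m$.

If $d$ is odd and both monomials occur in $c$, then $x^{m+2}y^m$ occurs in $cc^*c(y)$. This monomial is non-zero since $m\geq3$, and we have a contradiction. So we may assume that $c=x^my^{d-m}$. Then $cc^*c$ is a multiple of $c$, and $\|x^{j+m}\|^2/\|x^j\|^2$ has to be independent of $j$ for $0\leq j\leq d-2-m$. By \eqref{norm} this quotient is
$$
\frac{\Gamma(q+\frac md)}{\Gamma(q)}\cdot\frac{\Gamma(q'+\frac md)}{\Gamma(q')},\qquad q=\frac{j+1}{d},\quad q'=1-\frac md-q.
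$$
Its logarithm is strictly concave in $q$, because $(\log\Gamma)''$ is strictly decreasing. For $d\geq7$ there are at least three values of $j$, so the quotient is not constant.

Finally let $d=6$. Now $\mu_3^N$ acts trivially on $\fp$ as well, so each $u\in Z'$ is a sum of terms $t\,x^3y^3$, one for each pair. Put $c=x^3y^3$, and let $P=x^jP'\in V_0$, where $j\in\{0,1\}$ and where the monomial $P'$ involves neither $x$ nor $y$. By \eqref{taylor} and \eqref{reduce},
$$
\omega_{F_0-tc}(P)=\Big(1+\frac{j+1}{72}\,t^2+\cdots\Big)\omega(P)+\Big(t+\frac{j+4}{54}\,t^3+\cdots\Big)\omega(cP).
$$
The vectors $P$ and $cP$ span an eigenspace of the stabilizer of $c$ in $\mu_6^N$, hence a sub-variation over this line. The coefficient of $cP$ in $p(tc)P$ is therefore the quotient of the two series,
$$
t+\frac{13+j}{216}\,t^3+O(t^5).
$$
For small $t\neq0$ it depends on $j$. By \eqref{sum}, $p_0(u)$ is not a multiplication operator for small $0\neq u\in Z'$. This contradicts \eqref{linear}.
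\end{proof}

\section{Products of Kodaira--Spencer classes}\label{kodaira}

Let $f:\sX\to S=S_1\times\cdots\times S_\ell$ be as in Theorem \ref{thmC}, with fibres of dimension $m$. Choose smooth projective compactifications $Y_i$ of the $S_i$, and put $Y=\prod Y_i$.

\begin{lemma}\label{section}
There are very ample sheaves $A_i$ on $Y_i$, an integer $r>0$ and, for $A=\bigotimes p_i^*A_i$, a non-zero section $\sigma$ of $\omega_{\sX/S}^r\otimes f^*A^{-1}$ such that
$$
s\longmapsto\int_{X_s}|\sigma|^{2/r}
$$
is bounded on $S$. Here the $A_i$ carry smooth metrics of positive curvature.
\end{lemma}
\begin{proof}
Start with any very ample $A_i$. By \cite{AK} there is a projective alteration $\beta:Y'\to Y$ over which $f$ has a weakly semistable model $f':X'\to Y'$. Let $\Gamma'\subset Y'$ be its boundary divisor. By \cite{Ka} and \cite{Vi} the sheaf $f'_*\omega^r_{X'/Y'}$ is big for some $r$. After replacing $r$ by a multiple, there is a non-zero section $\sigma'$ of
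$$
\omega^r_{X'/Y'}\otimes f'^*(\beta^*A^{-1}(-\Gamma')).
$$
Since $f'$ is toroidal with reduced fibres, $\omega_{X'/Y'}$ is the relative logarithmic canonical sheaf. So the fibre integrals of its pluricanonical sections grow at most like a power of the logarithm of the equation of $\Gamma'$ (see also \cite{Ta}). As $\sigma'$ vanishes over $\Gamma'$, its fibre integral is bounded.

For general $s$ let $\sigma(s)$ be the product of the $\sigma'(s')$ with $\beta(s')=s$. Replace $r$ by $r\deg\beta$ and $A_i$ by $A_i^{\deg\beta}$. By H\"older's inequality the fibre integral of $\sigma$ is bounded. Hence $\sigma$ extends over $S$, as a section of the locally free sheaf $f_*\omega^r_{\sX/S}\otimes A^{-1}$.
\end{proof}

We recall the construction of \cite[\S4]{VZ1}. Choose non-zero sections $\tau_i$ of $A_i$, take the $r$-th root out of $\sigma\tau_1\cdots\tau_\ell$, and resolve one component. Over a Zariski open set $U\subset S$, on which no $\tau_i$ vanishes, we obtain a smooth projective family $g:\sZ\to U$, a generically finite map $\pi:\sZ\to\sX$, and a section $\eta$ of $\pi^*\omega_{\sX/S}$ with $\eta^r=\pi^*(\sigma\tau_1\cdots\tau_\ell)$. Let $(E,\theta)$ be the Higgs bundle of $R^mg_*\C$, with a Hodge metric. Contraction with $\eta$ and pullback of forms define maps
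$$
\rho:R^qf_*(\wedge^qT_{\sX/S})|_U\longrightarrow E^{m-q,q}.
$$
Up to sign, they transform the product with the Kodaira--Spencer class of a vector $v$ into $\theta_v$. The section $e=\rho(1)$ is non-zero, and by Lemma \ref{section}
\begin{equation}\label{bound}
\|e\|^2\leq C\prod_i|\tau_i|^{2/r}.
\end{equation}
Griffiths' curvature formula \cite{Gr2} gives, for a holomorphic section $\xi$ of $E$ and away from its zeros,
\begin{equation}\label{curvature}
\partial_v\bar\partial_v\log\|\xi\|^2\geq\frac{\|\theta_v^*\xi\|^2-\|\theta_v\xi\|^2}{\|\xi\|^2}.
\end{equation}

The set $U$ is not a product, so there is no tensor decomposition of $E$. The following estimate takes its place.

\begin{lemma}\label{schwarz}
Let $\Delta\to S$ be a closed holomorphic unit disc with coordinate $t$ and with centre in $U$. Let $\xi$ be the image under $\rho$ of a holomorphic section of $R^qf_*(\wedge^qT_{\sX/S})$ over $\Delta$, and put $\xi_j=\theta_{\partial/\partial t}^j\xi$. Then
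$$
\|\xi_j(0)\|\leq C\sup_{\Delta\cap U}\|\xi\|,
$$
where $C$ depends only on $m$.
\end{lemma}
\begin{proof}
Only finitely many points $t_k\in\Delta$ lie outside of $U$. Extend $\sZ$ over $\Delta$ to a manifold with normal crossing fibres which maps to $\sX$. Then $\eta$ extends, so the $\xi_j$ extend to sections of the logarithmic Hodge bundles. By \cite{St1} and \cite{Sch} their norms grow at most like a power of $-\log|t-t_k|$.

Choose numbers $K_j>0$ with $K_j>K_{j+1}+2j$ for $1\leq j\leq m$. For $\varepsilon>0$ and $0\leq j\leq m$ put
$$
w_j=\log\frac{\|\xi_j\|^2(1-|t|^2)^{2j}}{K_1\cdots K_j}+\varepsilon\sum_k\log|t-t_k|.
$$
These functions tend to $-\infty$ at the $t_k$, and for $j\geq1$ also at the boundary of $\Delta$. Assume that the maximum over all $j$ and $t$ is attained for some $j\geq1$, and write $\lambda=(1-|t|^2)^{-2}$. At this point $w_j\geq w_{j\pm1}$, so
$$
\|\xi_j\|^2\geq K_j\lambda\|\xi_{j-1}\|^2\quad\mbox{and}\quad\|\xi_{j+1}\|^2\leq K_{j+1}\lambda\|\xi_j\|^2 .
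$$
For $j=m$ the second inequality holds since $\xi_{m+1}=0$. Moreover $\|\theta^*\xi_j\|\,\|\xi_{j-1}\|\geq\|\xi_j\|^2$. By \eqref{curvature},
$$
0\geq\partial\bar\partial w_j\geq(K_j-K_{j+1}-2j)\lambda>0,
$$
a contradiction. Hence $w_j(0)\leq\sup w_0$, and we let $\varepsilon$ tend to zero.
\end{proof}

For $s\in U$, for vectors $b_j\in T_{s_j}S_j$ and for a multi-index $\kappa$ write
$$
e_\kappa=\theta_{b_1}^{\kappa_1}\cdots\theta_{b_\ell}^{\kappa_\ell}\,e(s).
$$

\begin{proposition}\label{injective}
If $\kappa_i=0$ and $e_\kappa$ is not identically zero, then for general $(s,b)$ the map $v\mapsto\theta_ve_\kappa$ is injective on $T_{s_i}S_i$.
\end{proposition}
\begin{proof}
It suffices to find one point where the map is injective. Fix $(s_j,b_j)$ for all $j\neq i$, in such a way that $e_\kappa$ is a non-zero section over the corresponding slice $U_i\subset S_i$ of $U$. For $j\neq i$ fix a disc in $S_j$ through $s_j$, tangent to $b_j$. Apply Lemma \ref{schwarz} to these discs, one after the other. Together with \eqref{bound} this gives
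$$
\|e_\kappa\|^2\leq C|\tau_i|^{2/r}\quad\mbox{on }U_i,
$$
with $C$ independent of $s_i$.

Let $\delta$ be a non-zero section of a Hermitian line bundle on $Y_i$, vanishing on $Y_i\setminus U_i$. For $\varepsilon>0$ the function
$$
\log\|e_\kappa\|^2-\tfrac1r\log|\tau_i|^2+\varepsilon\log|\delta|^2
$$
attains its maximum at a point of $U_i$ where $e_\kappa$ and $\delta$ do not vanish. For small $\varepsilon$ the sum of the last two terms is strictly plurisubharmonic, because $A_i$ has positive curvature. So the Levi form of $\log\|e_\kappa\|^2$ is negative definite at this point. By \eqref{curvature}, $\theta_ve_\kappa\neq0$ for all $v\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Choose $(s,b)$ general for all of the finitely many $\kappa$ with $|\kappa|\leq m+1$. Applying $\rho$ to a non-zero element of the kernel gives a relation
\begin{equation}\label{relation}
\sum_{I\in\mathcal I}\theta_{v_I}\prod_{h\in I,\,h\neq\min I}\theta_{b_h}\,\xi=0,\qquad0\neq v_I\in T_{s_{\min I}}S_{\min I},
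\end{equation}
with $\xi=e$. We show by induction on $j$ that \eqref{relation} is impossible under the following conditions:
\begin{enumerate}
\item[(i)] $\mathcal I$ is a non-empty collection of subsets of $\{1,\ldots,j\}$, all of the same positive size.
\item[(ii)] $\xi=e_\kappa\neq0$, with $\kappa_1=\cdots=\kappa_j=0$.
\end{enumerate}
The theorem is the case $j=\ell$.

If $\mathcal I=\{\{j\}\}$, then \eqref{relation} contradicts Proposition \ref{injective}. This includes the case $j=1$.

If all $I\in\mathcal I$ contain $j$ and have at least two elements, remove $j$ from each of them and replace $\xi$ by $\theta_{b_j}\xi$. The latter is non-zero by Proposition \ref{injective}, so we obtain a relation for $j-1$.

In the remaining case some $I\in\mathcal I$ does not contain $j$. Let $c$ be maximal with $\xi'=\theta_{b_j}^c\xi\neq0$. Since $(s,b)$ is general, $\theta_{b_j}^{c+1}\xi=0$ holds identically in $b_j$. Differentiating in $b_j$ gives $\theta_v\xi'=0$ for all $v\in T_{s_j}S_j$. Hence $\theta_{b_j}^c$ kills the terms of \eqref{relation} with $j\in I$. The other terms form a relation for $j-1$ and $\xi'$.
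\end{proof}

\end{document}
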